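\documentclass{amsart}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{amssymb}
\title[A short proof of the $t$-core theorem]{A short proof of the $t$-core theorem for $(\Delta+t)$-edge-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Fan}{Fan}
\DeclareMathOperator{\cfan}{cfan}

\begin{document}

\begin{abstract}
The \emph{$t$-core} of a multigraph $G$ is induced by the vertices whose degree plus multiplicity exceeds $\Delta+t$. McDonald and Puleo proved that $\chi'(G)\leq\Fan(G)\leq\Delta+t$ when the $t$-core has multiplicity at most $t+1$ and its edges of multiplicity $t+1$ form a multiforest or, more generally, admit a full $B$-queue. We give a two-paragraph proof of their bound on the fan number, by listing the vertices of $G$ and examining the first vertex of each subgraph. We also shorten the proof of their characterization of the $t$-cores that force $\Fan(G)\leq\Delta+t$: the required examples arise by attaching a copy of $K_4$, with suitable multiplicities, to each vertex of the core.
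\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs here are finite and loopless, and may have parallel edges unless they are called \emph{simple}. We write $d_G(v)$ for the degree of $v$ and $N_G(v)$ for its set of neighbours, and put $N_G[v]=N_G(v)\cup\{v\}$. The number of edges joining $u$ and $v$ is $\mu_G(u,v)$, and $\mu_G(v)=\max_u\mu_G(u,v)$. As usual, $\chi'(G)$ is the chromatic index and $\Delta=\Delta(G)$ is the maximum degree.

A simple graph has chromatic index $\Delta$ or $\Delta+1$ by Vizing's Theorem~\cite{vizing}, and one can often tell which from its \emph{core}, the subgraph induced by the vertices of degree $\Delta$. Fournier~\cite{fournier} showed that $\Delta$ colours suffice when the core is a forest. Hoffman and Rodger~\cite{HR} reached the same conclusion for every core $B$ with a \emph{full $B$-queue}. This is a vertex-ordering condition, recalled in Section~\ref{sec:queue}, which all forests satisfy.

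For graphs with parallel edges, Ore~\cite{ore} proved that $\chi'(G)\leq\max_v(d_G(v)+\mu_G(v))$; for refinements see Berge and Fournier~\cite{BF} and Puleo~\cite{puleo}. Scheide and Stiebitz captured the reach of Vizing's recolouring method in one parameter, the \emph{fan number} $\Fan(G)$, which is defined in Section~\ref{sec:fan}.

\begin{theorem}[Scheide--Stiebitz~\cite{SS}]\label{thm:SS}
Every graph $G$ satisfies $\chi'(G)\leq\Fan(G)$.
\end{theorem}

McDonald and Puleo~\cite{MP} brought these two lines of work together. For an integer $t\geq0$, their \emph{$t$-core} of $G$ is the subgraph induced by
\[ \{v\in V(G): d_G(v)+\mu_G(v)>\Delta+t\}. \]
The following is their main theorem in its strongest form. It contains Theorems~1.4 and~1.5 of~\cite{MP}, and with them the results of Fournier, Hoffman and Rodger, and Ore quoted above.

\begin{theorem}[McDonald--Puleo~\cite{MP}]\label{thm:main}
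Suppose that the $t$-core $H$ of a graph $G$ has multiplicity at most $t+1$, and let $B$ be the simple graph underlying the edges of multiplicity $t+1$ in $H$. If $B$ has a full $B$-queue, and in particular if $B$ is a forest, then
\[ \chi'(G)\leq\Fan(G)\leq\Delta+t. \]
\end{theorem}

They also determined which $t$-cores force this bound on the fan number. The answer \cite[Theorems~1.7 and~1.8]{MP} involves a parameter $\cfan(H)$, defined in Section~\ref{sec:char}.

\begin{theorem}[McDonald--Puleo~\cite{MP}]\label{thm:char}
For a graph $H$ and an integer $t\geq0$, we have $\cfan(H)\leq t$ if and only if every graph $G$ with $t$-core $H$ satisfies $\Fan(G)\leq\Delta(G)+t$.
\end{theorem}

Our purpose is to give simpler proofs of Theorems~\ref{thm:main} and~\ref{thm:char}. The only earlier proof of Theorem~\ref{thm:main} that we know, the one in~\cite{MP}, passes from $G$ to $\cfan(H)$, uses four lemmas on $\cfan$ to reduce to a simple graph, and then treats that graph in two cases. We keep one idea from this last step \cite[Theorem~3.7]{MP}, which is to look at the earliest queue vertex in a subgraph. Once the queue is extended to a list of all of $V(G)$, that idea can be applied in $G$ itself, and the parameter $\cfan$, the four lemmas and the case distinction are all unnecessary. For Theorem~\ref{thm:char}, an explicit graph on four vertices replaces a three-stage construction involving divisibility conditions, a parity correction, and a regular graph with a prescribed matching.

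Section~\ref{sec:fan} defines the fan number. Theorem~\ref{thm:SS} is quoted without proof in~\cite{MP}; we include its standard proof there so that nothing below depends on an outside result. A reader who knows that theorem needs only the definitions before turning to Section~\ref{sec:queue}, where Theorem~\ref{thm:main} is proved. Section~\ref{sec:char} proves Theorem~\ref{thm:char}, and is not needed for Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:SS}}\label{sec:fan}

Fix an integer $k$. For adjacent vertices $x,z$ of a graph $J$, put
\[ w_J(x,z)=d_J(z)+\mu_J(x,z)-k. \]
Call an ordered pair $(x,y)$ of adjacent vertices \emph{$k$-good} in $J$ if at least one of the following holds:
\begin{enumerate}[(i)]
\item $d_J(x)+d_J(y)-\mu_J(x,y)\leq k$;
\item $\sum_{z\in Z}w_J(x,z)\leq1$ whenever $y\in Z\subseteq N_J(x)$ and $|Z|\geq2$.
\end{enumerate}
Then $\Fan(G)$ is the least $k\geq\Delta(G)$ such that every subgraph of $G$ with an edge has a $k$-good pair. Both conditions persist when $k$ increases, so this agrees with the max--min definition in~\cite{SS,MP}.

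The rest of this section is Vizing's classical fan argument~\cite{vizing}, in the multi-fan form found in~\cite{SSTF}.

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
Let $k=\Fan(G)$, and suppose that $G$ has a subgraph $J$ with no $k$-edge-colouring. Choose $J$ minimal, let $(x,y)$ be $k$-good in $J$, and let $e$ be an edge of $J$ joining $x$ and $y$. Then $J-e$ is $k$-edge-colourable. Under (i), fewer than $k$ edges of $J$ are adjacent to $e$ and the colouring extends, so (ii) must hold.

Given a $k$-edge-colouring of $J-e$, a \emph{fan} is a sequence of distinct edges $e_0=e,e_1,\ldots,e_p$ of $J$, with $e_i$ joining $x$ to a vertex $y_i$, such that for each $i\geq1$ the colour of $e_i$ is missing at some $y_j$ with $j<i$. The $y_i$ need not be distinct. Two facts hold for every colouring and every fan.

\smallskip
(a) \emph{No colour is missing at both $x$ and some $y_i$.}
Otherwise choose the colouring, the fan and such a colour $\alpha$ with $i$ minimum. If $i=0$, we can give $e$ the colour $\alpha$. If $i>0$, recolour $e_i$ with $\alpha$. Its old colour is now missing at $x$ and at some $y_j$ with $j<i$. None of $e_1,\ldots,e_j$ has colour $\alpha$, so $e_0,\ldots,e_j$ is still a fan, contrary to minimality.

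\smallskip
(b) \emph{No colour is missing at two distinct vertices of $Z=\{y_0,\ldots,y_p\}$.}
Suppose that $\beta$ is. Some colour $\alpha$ is missing at $x$, and $\alpha\neq\beta$ by (a). The spanning subgraph formed by the colours $\alpha$ and $\beta$ has maximum degree at most two, and in it $x$ and the two vertices missing $\beta$ have degree at most one. So these three vertices are not all in one component. Take the least $i$ such that $y_i$ misses $\beta$ and lies in a component $P$ avoiding $x$, and exchange $\alpha$ and $\beta$ on $P$. No edge at $x$ changes colour. Any $y_j$ in $P$ with $j<i$ sees both colours, by (a) and the choice of $i$, so its missing colours do not change. Hence $e_0,\ldots,e_i$ is still a fan. But now $\alpha$ is missing at $x$ and $y_i$, contrary to (a).

\smallskip
Now fix a colouring and a longest fan. By (a), each colour missing at a vertex of $Z$ appears on an edge at $x$, and by maximality this edge is one of $e_1,\ldots,e_p$. Since $y$ misses a colour, some $y_i$ differs from $y$, so $|Z|\geq2$. Counting the missing colours with (b), and remembering that $e$ is uncoloured, gives
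\[ 1+\sum_{z\in Z}\bigl(k-d_J(z)\bigr)\ \leq\ p\ \leq\ \sum_{z\in Z}\mu_J(x,z)-1. \]
Thus $\sum_{z\in Z}w_J(x,z)\geq2$, contradicting (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:queue}

Let $u_1,\ldots,u_q$ be distinct vertices of a simple graph $B$, and put $S_0=\emptyset$ and $S_i=S_{i-1}\cup N_B[u_i]$. In the terminology of Hoffman and Rodger~\cite{HR}, the sequence is a \emph{$B$-queue} if, for $1\leq i\leq q$, we have $S_i\neq S_{i-1}$ and
\begin{equation}\label{eq:queue}
 |N_B(u_i)\setminus S_{i-1}|\leq1.
\end{equation}
It is \emph{full} if $S_q=V(B)$. When $B$ is a forest, we obtain a full $B$-queue by repeatedly taking $u_i$ to be a vertex of degree at most one in $B-S_{i-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\Delta+t$, and let $u_1,\ldots,u_q$ be a full $B$-queue. List $V(G)$ with $u_1,\ldots,u_q$ first, in this order, then the other vertices of $H$, and then the vertices outside $H$. Let $J$ be a subgraph of $G$ with an edge, discard its isolated vertices, and let $x$ be the first vertex of $J$ in the list. We show that $w_J(x,z)\leq0$ for all $z\in N_J(x)$, with at most one exception, for which $w_J(x,z)=1$. Then $(x,y)$ satisfies (ii) for any $y\in N_J(x)$. Hence $\Fan(G)\leq k$, and Theorem~\ref{thm:SS} supplies the bound on $\chi'(G)$.

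Suppose that $w_J(x,z)>0$, that is, $d_J(z)+\mu_J(x,z)\geq\Delta+t+1$. Then $z$ lies in $H$, and so does $x$, because $x$ precedes $z$. Therefore $\mu_J(x,z)\leq t+1$ and $d_J(z)\leq\Delta$, and both must be equalities. It follows that $w_J(x,z)=1$, that $xz\in E(B)$, and that $J$ contains every edge of $G$ at $z$. As the queue is full, there is a least $j$ with $z\in S_j$. Now $u_j\in N_B[z]\subseteq V(J)$, so the first vertex of $J$ is $x=u_i$ for some $i\leq j$. Thus $z\in N_B(u_i)\setminus S_{i-1}$, and by~\eqref{eq:queue} there is at most one such $z$.
\end{proof}

\begin{remark}
The proof shows that $G$ can be coloured by adding its vertices in the reverse of the listed order, each new vertex having at most one neighbour of positive weight. Colouring one vertex at a time in this way is a familiar approach to Vizing's Theorem; see Ehrenfeucht, Faber and Kierstead~\cite{EFK}.
\end{remark}

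\section{Proof of Theorem~\ref{thm:char}}\label{sec:char}

Fix a graph $H$ and an integer $t\geq0$. For a subgraph $K$ of $H$ and adjacent vertices $x,z$ of $K$, put
\[ c_K(x,z)=d_K(z)-d_H(z)+\mu_K(x,z)-t. \]
The parameter $\cfan$ of~\cite{MP} is the nonnegative integer determined by the following rule: $\cfan(H)\leq t$ exactly when every subgraph $K$ of $H$ with an edge has an ordered pair $(x,y)$ of adjacent vertices such that
\begin{equation}\label{eq:cfan}
 \sum_{z\in Z}c_K(x,z)\leq1\qquad\text{whenever } y\in Z\subseteq N_K(x).
\end{equation}
Here $Z=\{y\}$ is allowed.

For the forward implication we repeat the short argument of~\cite{MP}. For the converse we share their aim, which is to raise the vertices of $H$ to a common degree using new vertices that only just stay out of the $t$-core. What is new is the graph in Figure~\ref{fig:Q} that achieves this.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
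Suppose first that $\cfan(H)\leq t$ and that $G$ has $t$-core $H$. Put $k=\Delta(G)+t$, let $J$ be a subgraph of $G$ with an edge and no isolated vertices, and let $K=J\cap H$. For adjacent vertices $x,z$ of $J$, we have $w_J(x,z)\leq0$ if $z\notin V(H)$. If both lie in $H$, then $w_J(x,z)\leq c_K(x,z)$, since $d_J(z)+d_H(z)-d_K(z)\leq\Delta(G)$. So if $K$ has an edge, a pair satisfying~\eqref{eq:cfan} also satisfies (ii), as we see by applying~\eqref{eq:cfan} to $Z\cap V(H)$. If $K$ has no edge, choose $x\in V(J)$, in $H$ if possible. Then $N_J(x)$ avoids $H$, and (ii) holds for any $y\in N_J(x)$. Hence $\Fan(G)\leq k$.

Now suppose that $\cfan(H)>t$. Choose a subgraph $K$ of $H$, with an edge and no isolated vertices, in which~\eqref{eq:cfan} fails for every ordered pair of adjacent vertices. For each $v\in V(K)$ there is then a set $Z\subseteq N_K(v)$ with
\begin{equation}\label{eq:degtwo}
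 2\leq\sum_{z\in Z}c_K(v,z)\leq\sum_{z\in Z}\mu_K(v,z)\leq d_K(v).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0pt,minimum width=4pt},
                    lab/.style={fill=white,inner sep=1.5pt,font=\small}]
 \node[dot,label=below:$v$] (v) at (0,0) {};
 \node[dot,label=left:$a_1$] (a1) at (210:2.8) {};
 \node[dot,label=right:$a_2$] (a2) at (330:2.8) {};
 \node[dot,label=above:$a_3$] (a3) at (90:2.8) {};
 \draw (v) -- node[lab] {$2n$} (a1);
 \draw (v) -- node[lab] {$2n$} (a2);
 \draw (v) -- node[lab,pos=.35] {$2n-s$} (a3);
 \draw (a1) -- node[below,font=\small] {$n-s$} (a2);
 \draw (a1) -- node[above left,font=\small] {$n+s$} (a3);
 \draw (a2) -- node[above right,font=\small] {$n+s$} (a3);
\end{tikzpicture}
\caption{The graph $Q_v$, with edges labelled by their multiplicities. Here $s=d_H(v)+t$.}
\label{fig:Q}
\end{figure}

\textbf{Construction.} Fix an integer $n>2(\Delta(H)+t)$. For each $v\in V(H)$, put $s=d_H(v)+t$, so that $n>2s$, and attach to $H$ a graph $Q_v$ on $v$ and three new vertices $a_1,a_2,a_3$, with multiplicities
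\begin{gather*}
 \mu(v,a_1)=\mu(v,a_2)=2n,\qquad \mu(v,a_3)=2n-s,\\
 \mu(a_1,a_3)=\mu(a_2,a_3)=n+s,\qquad \mu(a_1,a_2)=n-s.
\end{gather*}
Call the result $G$. Within $Q_v$, the degrees of $v,a_1,a_2,a_3$ are $6n-s$, $4n$, $4n$ and $4n+s$, which add up to $18n$.

\textbf{The $t$-core.} Each $v\in V(H)$ has degree $6n-t$ in $G$, and the new vertices have degree less than $5n<6n-t$. So $k:=\Delta(G)+t=6n$. Since $\mu_G(v)=2n>t$, every vertex of $H$ lies in the $t$-core. Since $n+s<2n-s$, each new vertex satisfies
\begin{equation}\label{eq:tight}
 d_G(a_i)+\mu_G(a_i)=d_G(a_i)+\mu_G(v,a_i)=6n=k.
\end{equation}
Thus the $t$-core of $G$ is $H$.

\textbf{The fan number.} Let $J$ be the union of $K$ and the graphs $Q_v$ with $v\in V(K)$. We show that no pair $(x,y)$ is $k$-good in $J$, so that $\Fan(G)>k$. All degrees in $J$ are at least $4n$, and all multiplicities are at most $2n$. An edge of multiplicity $2n$ has an end in $K$, whose degree exceeds $4n$. Hence $d_J(x)+d_J(y)-\mu_J(x,y)>6n$, and (i) fails. It remains to refute (ii).

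If $x$ is a new vertex of $Q_v$, take $Z=N_J(x)$, which consists of the other three vertices of $Q_v$. Since $\sum_{z\in Z}\mu_J(x,z)=d_J(x)$, inequality~\eqref{eq:degtwo} gives
\[ \sum_{z\in Z}w_J(x,z)=\sum_{u\in V(Q_v)}d_J(u)-18n=d_K(v)\geq2. \]

If $x\in V(K)$, its three new neighbours $z$ have $w_J(x,z)=0$ by~\eqref{eq:tight}. Each $z\in N_K(x)$ has $d_J(z)=k-t-d_H(z)+d_K(z)$, and so $w_J(x,z)=c_K(x,z)$. By the choice of $K$, there is a set $Z'\subseteq N_K(x)$ with $\sum_{z\in Z'}c_K(x,z)\geq2$, and we may take it to contain $y$ if $y\in V(K)$. Adding the three new neighbours of $x$ to $Z'$ gives a set $Z$ that violates (ii).
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:char} together show that any $H$ satisfying the hypotheses of Theorem~\ref{thm:main} has $\cfan(H)\leq t$. So the intermediate result \cite[Theorem~3.1]{MP} is recovered as well.
\end{remark}

\begin{thebibliography}{10}

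\bibitem{BF}
C.~Berge and J.-C.~Fournier, \emph{A short proof for a generalization of Vizing's theorem}, J. Graph Theory \textbf{15} (1991), 333--336.

\bibitem{EFK}
A.~Ehrenfeucht, V.~Faber, and H.~A.~Kierstead, \emph{A new method of proving theorems on chromatic index}, Discrete Math. \textbf{52} (1984), 159--164.

\bibitem{fournier}
J.-C.~Fournier, \emph{Colorations des ar\^etes d'un graphe}, Cahiers Centre \'Etudes Recherche Op\'er. \textbf{15} (1973), 311--314.

\bibitem{HR}
D.~G.~Hoffman and C.~A.~Rodger, \emph{Class one graphs}, J. Combin. Theory Ser. B \textbf{44} (1988), 372--376.

\bibitem{MP}
J.~McDonald and G.~J.~Puleo, \emph{$t$-Cores for $(\Delta+t)$-edge-colouring}, arXiv:1710.08982.

\bibitem{ore}
O.~Ore, \emph{The Four-Color Problem}, Academic Press, New York, 1967.

\bibitem{puleo}
G.~J.~Puleo, \emph{Maximal $k$-edge-colorable subgraphs, Vizing's Theorem, and Tuza's Conjecture}, arXiv:1510.07017.

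\bibitem{SS}
D.~Scheide and M.~Stiebitz, \emph{Vizing's coloring algorithm and the fan number}, J. Graph Theory \textbf{65} (2010), 115--138.

\bibitem{SSTF}
M.~Stiebitz, D.~Scheide, B.~Toft, and L.~M.~Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, Hoboken, 2012.

\bibitem{vizing}
V.~G.~Vizing, \emph{On an estimate of the chromatic class of a $p$-graph}, Diskret. Analiz \textbf{3} (1964), 25--30.

\end{thebibliography}

\end{document}
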